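\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pr}[1]{\mathbb P\left(#1\right)}
\renewcommand{\d}{\,\mathrm d}

\begin{document}
\title{Small Deviations of Iterated Processes\\ in Integral Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the small deviation problem in $L_p$, $0<p<\infty$, for compositions of any finite number of independent fractional Brownian fields and isotropic stable L\'evy processes. The logarithmic small deviation constant exists and is given by a recursive variational formula. This answers a question of Aurzada and Lifshits. For iterated Brownian motion in $L_2$ the constant comes from the sharp Nash inequality and equals $(\pi^2/32)^{1/3}$. We also obtain Chung's law in $L_p$ with its exact constant.
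\end{abstract}

\section{Introduction}

Given independent random processes $X$ and $Y$, form the iterated process $(X\circ Y)(t)=X(Y(t))$. This article determines the behaviour of
\begin{equation}\label{e:problem}
-\log\pr{\int_0^1|X(Y(t))|^p\d t\le\eps^p},\qquad 0<p<\infty,
\end{equation}
as $\eps\to0$, and does the same for longer compositions and for random fields. For the supremum norm and a continuous inner process, the corresponding problem was solved by Aurzada and Lifshits \cite{AL}. At the end of their paper they asked how (\ref{e:problem}) depends on the small deviations of $X$ and $Y$ and on the local time of $Y$. They pointed out that the problem was open already for two Brownian motions, and we know of no later solution.

Our aims are
\begin{itemize}
\item to prove that the small deviation constant exists for every $p$ and every finite composition of fractional Brownian fields and isotropic stable L\'evy processes, in any order and in any dimensions;
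\item to identify this constant, by finding the rule according to which the ground state energy of Donsker and Varadhan transforms under composition; and
\item to evaluate it in classical cases and to derive Chung's law. For two Brownian motions, for instance, we find
\begin{equation}\label{e:ibm}
-\log\pr{\int_0^1X(Y(t))^2\d t\le\eps^2}\sim\Big(\frac{\pi^2}{32}\Big)^{1/3}\eps^{-4/3}.
\end{equation}
\end{itemize}

Small deviations and their links to limit laws and approximation theory are surveyed in \cite{lif,lishao}. For a single fractional Brownian motion or symmetric stable process, the existence of $L_p$ constants is known; see \cite{CKL,LS}.

Iterated Brownian motion was introduced by Burdzy \cite{burdzy}. Its supremum norm was studied in \cite{HPS,KL}, and stable inner processes were considered in \cite{nane,AL}. Monotone time changes are the subject of \cite{DM,lindeshi,lindezipfel}; further results on the supremum norm are in \cite{frolov,kobayashi}.

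The supremum of $|X\circ Y|$ depends on $Y$ only through its range, whereas the integral depends on the whole occupation measure. This places (\ref{e:problem}) close to the Wiener sausage \cite{DV,bolt} and to the parabolic Anderson model. In particular, Biskup and K\"onig \cite{BK}, studying a random walk in an i.i.d.\ potential, met the variational problem that we obtain for a Brownian inner process. Those works rely on the Markov property, which fractional Brownian motion and iterated processes lack. We use instead a martingale estimate that decouples the factors of the composition, the rearrangement inequality of \cite{BLL}, and the Gaussian correlation inequality \cite{royen}. For earlier uses of rearrangements in trapping problems see \cite{DSS}, and for correlation inequalities in small deviations see \cite{li}. The usual compactification on a torus is replaced by an argument in which the process discovers the wells of a potential one after another (Lemma~\ref{l:wells}).

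The general results are stated in Section~\ref{s:general} and proved in Section~\ref{s:proofs}. Section~\ref{s:examples} contains examples, Section~\ref{s:chung} treats Chung's law, and Section~\ref{s:remarks} lists extensions and open questions.

\section{General results}\label{s:general}

We write $f\sim g$ if $f/g\to1$. The unit cube $[0,1]^d$ is denoted by $Q$ in every dimension, and $\|x\|_p=(\int_Q|x(t)|^p\d t)^{1/p}$, where $|\cdot|$ is the Euclidean norm. For a set, $|\cdot|$ is its Lebesgue measure. The letters $c,C$ may denote different positive constants in different places.

A \emph{layer} is a random function $X:\R^d\to\R^m$ with $X(0)=0$ of one of the following two kinds.
\begin{itemize}
\item[(G)] The coordinates of $X$ are independent continuous centered Gaussian fields whose increments have variance $|t-s|^{2H}$, $0<H<1$. For $d=1$ we also admit the two-sided version, with independent copies on the two half-lines.
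\item[(S)] $d=1$, and $(X(t))_{t\ge0}$, $(X(-t))_{t\ge0}$ are independent c\`adl\`ag L\'evy processes with characteristic exponent $|\xi|^\alpha$, $0<\alpha<2$. We put $H=1/\alpha$.
\end{itemize}
Every layer is $H$-self-similar. An \emph{iterated process} is a composition
\[
Z=X_n\circ\dots\circ X_1,\qquad n\ge1,
\]
of independent layers $X_k:\R^{d_{k-1}}\to\R^{d_k}$ with indices $H_k$. Its exponent $\tau=\tau(Z)$ is defined by
\[
\frac1\tau=\sum_{j=1}^n\frac{H_j\cdots H_n}{d_{j-1}}.
\]

\begin{thm}\label{t:main}
For every iterated process $Z$ and every $p\in(0,\infty)$ there is a constant $K_p(Z)\in(0,\infty)$ such that
\[
-\log\pr{\|Z\|_p\le\eps}\sim K_p(Z)\,\eps^{-\tau},\qquad\eps\to0.
\]
\end{thm}

The class of potentials $|x|^p$ is not preserved when a layer is removed, so we work with a larger one. Let $\V$ be the set of functions $V(x)=v(|x|)$ with $v:[0,\infty)\to[0,\infty]$ nondecreasing. Let $\V_c$ consist of the finite continuous ones. The underlying dimension will be clear from the context.

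\begin{thm}\label{t:rule}
For every iterated process $Z$ and every $V\in\V_c$, the limit
\[
\Lambda_Z(V)=\lim_{T\to\infty}-\frac1T\log\E\exp\Big(-T\int_QV\big(T^{1/\tau}Z(t)\big)\d t\Big)
\]
exists and is finite. If $Z=X\circ Y$, where $X=X_n$ is the outermost layer, defined on $\R^d$, then
\begin{equation}\label{e:rule}
\Lambda_Z(V)=\inf_{U\in\V_c}\Big\{\Lambda_Y(U)+\int_{\R^d}J_{X,V}(U(y))\d y\Big\},
\end{equation}
where $J_{X,V}(u)=\sup_{s\ge0}\big(\Lambda_X(sV)-su\big)$. The constant in Theorem~\ref{t:main} is
\begin{equation}\label{e:K}
K_p(Z)=\frac p\tau\Big(\frac{\tau\,\Lambda_Z(|\cdot|^p)}{\tau+p}\Big)^{1+\tau/p}.
\end{equation}
\end{thm}

\begin{rem}
One may read $U(y)$ as the local average of $V(X)$ near $y$, after rescaling. The outer layer pays $\int J_{X,V}(U)$ to produce this profile. The inner process then moves in the potential $U$ and pays $\Lambda_Y(U)$.
\end{rem}

\begin{rem}
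If $Y$ is a Brownian motion ($\alpha=2$) or a stable layer, then
\begin{equation}\label{e:kac}
\Lambda_Y(U)=\inf\Big\{\cE(\phi)+\int U\phi^2:\ \int\phi^2=1\Big\},
\end{equation}
where $\cE(\phi)=\frac12\int|\nabla\phi|^2$ or $\cE(\phi)=\int|(-\Delta)^{\alpha/4}\phi|^2$, respectively. For compositions of such layers, (\ref{e:rule}) is therefore a purely analytic recursion.
\end{rem}

The next theorem separates the roles of the outer and the inner process.

\begin{thm}\label{t:two}
Let $Z=X\circ Y$, where $X$ is a layer on $\R^d$ with index $H$ and $Y$ is an iterated process. Put $\rho=\tau(Y)$, $\gamma=d/(pH)$ and $\kappa=K_p(X)$. Then
\begin{equation}\label{e:two}
K_p(Z)=(\rho+d)\Big(\frac Gd\Big)^{d/(\rho+d)}\Big(\frac\kappa\rho\Big)^{\rho/(\rho+d)},
\end{equation}
where $G=G_\gamma(Y)\in(0,\infty)$ is determined by
\begin{equation}\label{e:G}
\inf_{v>0}\big(Gv^{-\rho/d}+v^{1/\gamma}\big)=\inf\Big\{\Lambda_Y(U):\ U\in\V_c,\ \int U^{-\gamma}\le1\Big\}.
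\end{equation}
If $Y$ is a Brownian motion or a stable layer, then $\rho=\alpha$ and $G$ is the sharp Gagliardo--Nirenberg constant
\begin{equation}\label{e:GN}
G=\inf_{\int\phi^2=1}\cE(\phi)\,\Vol(\phi^2)^{\alpha/d},\qquad
\Vol(f)=\Big(\int f^q\Big)^{1/(1-q)},\quad q=\frac\gamma{1+\gamma}.
\end{equation}
\end{thm}

\begin{rem}
For $d=1$, formula (\ref{e:two}) has the same form as the supremum norm formula in \cite[Theorem~4]{AL}, where the place of $G$ is taken by the small deviation constant of the range of $Y$. In (\ref{e:GN}), $\cE(\phi)$ is the Donsker--Varadhan cost of the occupation density $\phi^2$. Thus the length of the range is replaced by $\Vol$, the exponential of a R\'enyi entropy of the local time. The duality between (\ref{e:G}) and (\ref{e:GN}) appears for the Laplacian in \cite{DFLP}.
\end{rem}

\section{Proofs of the general results}\label{s:proofs}

For a layer on $\R^d$ put $X^T(y)=X(T^{1/d}y)$, and let $Z^T=X_n^T\circ\dots\circ X_1^T$. By self-similarity and induction on $n$, the process $Z^T$ has the law of $T^{1/\tau}Z$. With this scaling, all layers contribute at the same exponential rate $T$.

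A \emph{$\delta$-cell} is a cube of the grid $\delta\Z^d$. A \emph{$\delta$-density} is a probability density with bounded support that is constant on $\delta$-cells; it is bounded by $\delta^{-d}$. The operator that averages a function over each $\delta$-cell is denoted by $\Pi_\delta$.

Besides Anderson's inequality we use three known results.
\begin{itemize}
\item \cite{BLL} If $f_i\ge0$ are Borel functions on $\R^m$ vanishing at infinity and $a_{ij}\in\R$, then $\int\prod_if_i(\sum_ja_{ij}x_j)\prod_j\mathrm dx_j$ does not decrease when each $f_i$ is replaced by its symmetric decreasing rearrangement.
\item \cite{royen} Symmetric convex sets are positively correlated under every centered Gaussian measure on $\R^k$.
\item Talagrand's bound \cite[Chapter~7]{ledoux}: if the $\eps$-covering numbers of a centered Gaussian process $\xi$ in its canonical metric are $O(\eps^{-\beta})$, then $-\log\pr{\sup_{s,t}|\xi_t-\xi_s|\le\eps}=O(\eps^{-\beta})$.
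\end{itemize}

\subsection{The structure of a layer}

\begin{lem}\label{l:structure}
Let $X:\R^d\to\R^m$ be a layer.

{\rm(a)} There are a process $R$ on $Q$, an enumeration $Q_1,Q_2,\dots$ of the $1$-cells, isometries $\iota_i:Q\to Q_i$ and a filtration $(\F_i)$ such that
\[
X\circ\iota_i=h_i+R_i .
\]
Here $h_i$ is $\F_{i-1}$-measurable, and $R_i$ is an $\F_i$-measurable copy of $R$ independent of $\F_{i-1}$. Given a suitable $\sigma$-field, the coordinates of $R$ are i.i.d.\ centered Gaussian processes with positive variance in the interior of $Q$.

{\rm(b)} For each $i$ and $\theta\in(0,\frac12)$, as $\eps\to0$,
\[
-\log\mathbb P\Big(\sup_{[\theta,1-\theta]^d}|h_i|\le\eps\Big)=o(\eps^{-d/H}),\qquad
-\log\mathbb P\Big(\sup_{[-1,1]^d}|X|\le\eps\Big)=O(\eps^{-d/H}).
\]

{\rm(c)} Let each of $F_1,\dots,F_k$ have the form $\exp(-\int_BV(X(y))\d y)$ or $\ind\{\sup_B|X|\le D\}$, where $B$ is a cube and $V\in\V_c$. Then $\E\prod F_j\ge\prod\E F_j$.
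\end{lem}

\begin{proof}
In case (G) we use a standard decomposition into scales. Take a smooth radial function $\psi$ that is positive on the open unit ball and zero elsewhere, and a white noise $W$ on $\R^d\times(0,\infty)$. Consider
\begin{equation}\label{e:noise}
\iint r^{H-(d+1)/2}\Big[\psi\Big(\frac{t-s}r\Big)-\psi\Big(\frac{-s}r\Big)\Big]W(\mathrm ds,\mathrm dr).
\end{equation}
Its increment between $t$ and $t'$ has variance $\int_0^\infty r^{2H-1}g(|t-t'|/r)\d r$, where $0\le g(u)\le C\min(u^2,1)$. This is a positive multiple of $|t-t'|^{2H}$. After normalizing $\psi$, we may thus represent each coordinate of $X$ by (\ref{e:noise}). For the two-sided version we use an independent noise for each half-line.

Let $\iota_i$ be a translation. Let $R_i$ be the contribution of those $(s,r)$ for which the ball $B(s,r)$ lies in $Q_i$. This contribution vanishes outside $Q_i$, because the origin is interior to no cell. Let $\F_0$ be generated by the noise not used for any $R_i$, and $\F_i$ by $\F_0,R_1,\dots,R_i$. This gives (a). Only scales $r\ge\theta/2$ contribute to the increments of $h_i$ on $[\theta,1-\theta]^d$, so their variance is at most $C_\theta|t-t'|^2$. Talagrand's bound applies to $h_i$, with the zero variable adjoined, with $\beta=d<d/H$. It applies to $X$ with $\beta=d/H$. This gives (b).

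In case (S), order the cells by their distance from the origin, and let $\iota_i(0)$ be the endpoint nearer to the origin. Take $h_i=X(\iota_i(0))$ and let $R$ be the restriction of $X$ to $[0,1]$. It is a Brownian motion run by an independent stable subordinator, so (a) holds. The vector $h_i$ is zero or has a positive continuous density, which gives the first estimate in (b). The second is classical \cite{taylor}.

For (c), approximate integrals by Riemann sums and suprema by finite maxima. It then suffices to show that two functions of the form $\prod_j\varphi_j(|X(t_j)|)$, with $\varphi_j:[0,\infty)\to[0,1]$ nonincreasing, are positively correlated. Such a function is a mixture of indicators of symmetric convex sets, so Royen's theorem settles case (G). In case (S) we argue as in \cite{ENT} and apply Royen's theorem given the subordinators. By Anderson's inequality, both conditional expectations are nonincreasing functions of the finitely many independent increments of the subordinators. Harris' inequality finishes the proof.
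\end{proof}

By self-similarity, for any $T,b>0$ we may realize $X^T$ so that
\begin{equation}\label{e:blocks}
X^T(b\,\iota_i(t))=\ell^{H/d}\big(h_i(t)+R_i(t)\big),\qquad t\in Q,\quad \ell=Tb^d .
\end{equation}
The $b$-cells $bQ_1,bQ_2,\dots$, in this order, will be called \emph{blocks}.

\begin{lem}\label{l:rearr}
Let $V\in\V$ be bounded and $M=\sup V$. Let $\widetilde V:\R^m\to[0,M]$ be Borel with $|\{\widetilde V<u\}|\le|\{V<u\}|$ for all $u<M$. Then for all $a,c>0$ and all Borel $h:Q\to\R^m$,
\[
\E\exp\Big(-a\int_Q\widetilde V(h+cR)\Big)\le\E\exp\Big(-a\int_QV(cR)\Big).
\]
\end{lem}

\begin{proof}
Put $\widetilde W=M-\widetilde V$ and $W=M-V$. Expanding $\exp(a\int\widetilde W)$ in a power series, we see that it is enough to prove
\[
\E\prod_{i=1}^k\widetilde W(h(t_i)+cR(t_i))\le\E\prod_{i=1}^kW(cR(t_i))
\]
for interior points $t_i$. Conditionally, $cR(t_i)=\sum_ja_{ij}\zeta_j$ with independent standard Gaussian vectors $\zeta_j\in\R^m$. Their densities are symmetric decreasing, and the rearrangement of any translate of $\widetilde W$ is at most $W$ almost everywhere. So the claim follows from \cite{BLL}.
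\end{proof}

\subsection{The energy of one layer}

For $V\in\V$ define, with the convention $0\cdot\infty=0$,
\[
\lambda_T(V)=-\frac1T\log\E\exp\Big(-T\int_QV(T^{H/d}R(t))\d t\Big),\qquad\lambda(V)=\sup_{T>0}\lambda_T(V).
\]
Let $V\in\V$ be bounded, and let $f\ge0$ have bounded support and be constant on $b$-cells. We integrate out the blocks in (\ref{e:blocks}) in reverse order, using Lemma~\ref{l:rearr} at each step. This gives
\begin{equation}\label{e:product}
\E\exp\Big(-T\int V(X^T(y))f(y)\d y\Big)\le\exp\Big(-T\int\lambda_\ell\big(f(y)V\big)\d y\Big),\qquad\ell=Tb^d.
\end{equation}

\begin{lem}\label{l:energy}
Let $V=v(|\cdot|)\in\V$.

{\rm(a)} $\lambda$ is monotone, and $\lambda(V)>0$ unless $V=0$ a.e. If $V_i\to V$ a.e., then $\liminf\lambda(V_i)\ge\lambda(V)$.

{\rm(b)} $\lambda_T(V)\to\lambda(V)$ as $T\to\infty$. In particular, $s\mapsto\lambda(sV)$ is concave.

{\rm(c)} If $V$ is bounded and continuous and $B$ is a $\delta$-cell, then
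\[
\limsup_{T\to\infty}-\frac1T\log\E\exp\Big(-T\int_BV(X^T)\Big)\le|B|\,\lambda(V).
\]

{\rm(d)} $\lambda(V)\le v(r)+Cr^{-d/H}$ for all $r>0$, where $C$ depends only on $X$.

{\rm(e)} If $V$ is bounded and $S,\eta>0$, then for all large $T$ we have $\lambda_T(sV)\ge\lambda(sV)-\eta s$ simultaneously for all $s\in[0,S]$.
\end{lem}

\begin{proof}
At interior points, $R(t)$ has a positive density. So (a) holds for each $\lambda_T$, by Fatou's lemma, and hence for the supremum.

Let $V$ be bounded and continuous, and put
\[
e_T(B)=-\frac1T\log\E\exp\Big(-T\int_BV(X^T)\Big).
\]
Fix $\ell$. Apply (\ref{e:product}) with $b=(\ell/T)^{1/d}$ and with $f$ the indicator of the union of the $b$-cells contained in $Q$. This yields $\liminf e_T(Q)\ge\lambda_\ell(V)$, so that $\liminf e_T(Q)\ge\lambda(V)$.

Next use (\ref{e:blocks}) with $b=1$. The event that $T^{H/d}|h_i|\le\eps$ on $[\theta,1-\theta]^d$ is independent of $R_i$. By Lemma~\ref{l:structure}(b) it has probability $e^{-o(T)}$. If $\omega$ is the modulus of continuity of $V$, it follows that
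\[
e_T(Q_i)\le\lambda_T(V)+\omega(\eps)+2d\theta\sup V+o(1).
\]
Thus $\limsup e_T(Q_i)\le\liminf\lambda_T(V)\le\lambda(V)$. This proves (c), after scaling. It also shows that both $e_T(Q)$ and $\lambda_T(V)$ tend to $\lambda(V)$. Restricting the expectation in $e_T(Q)$ to $\{\sup_Q|X^T|\le r\}$, we get (d) from Lemma~\ref{l:structure}(b).

A general $V$ is a.e.\ the increasing limit of bounded continuous $V_i\le V$ in $\V$. By (a), $\lambda(V)=\sup_i\lambda(V_i)\le\liminf\lambda_T(V)$. So (b) and (d) hold in general.

For (e), note that the functions $\lambda_T(sV)/s$ are nonincreasing in $s>0$. They converge to $\lambda(sV)/s$, which extends continuously to $[0,S]$. Choose $0=s_0<\dots<s_k=S$ so that the limit oscillates by at most $\eta/2$ on each $[s_{j-1},s_j]$, and use the convergence at $s_1,\dots,s_k$.
\end{proof}

\subsection{The variational problem}

Write $\lambda^{(k)}$ for the functional $\lambda$ of the layer $X_k$. For $V\in\V$ put
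\[
J^{(k)}_V(u)=\sup_{s\ge0}\big(\lambda^{(k)}(sV)-su\big),\quad 0\le u<\infty,\qquad J^{(k)}_V(\infty)=0 .
\]
This function is nonnegative and nonincreasing. Define $\cL_1=\lambda^{(1)}$ and
\begin{equation}\label{e:L}
\cL_k(V)=\inf_{U\in\V}\Big\{\cL_{k-1}(U)+\int J^{(k)}_V(U(y))\d y\Big\},\qquad k\ge2.
\end{equation}

\begin{lem}\label{l:var}
{\rm(a)} The assertions of Lemma~\ref{l:energy}(a) hold for $\cL_k$.

{\rm(b)} Let $J:[0,\infty]\to[0,\infty]$ be nonincreasing with $J(u)\to0$ as $u\to\infty$. For every $U\in\V$ and $\eta>0$ there is $U'\in\V_c$ with $U'\le U$ a.e.\ and $\int J(U')\le(1+\eta)\int J(U)+\eta$.

{\rm(c)} If $V\in\V_c$, then $\cL_k(V)<\infty$, and the infimum in (\ref{e:L}) may be restricted to $\V_c$.
\end{lem}

\begin{proof}
(a) We use induction on $k$; monotonicity is clear. Let $V_i\to V$ a.e., and let $U_i$ be almost optimal for $V_i$. By Helly's theorem, any subsequence has a further one along which $U_i$ converges pointwise to some $U\in\V$. Lemma~\ref{l:energy}(a) gives $\liminf J^{(k)}_{V_i}(U_i(y))\ge J^{(k)}_V(U(y))$. Fatou's lemma and the induction hypothesis now give $\liminf\cL_k(V_i)\ge\cL_k(V)$.

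Taking $V_i=V$ shows that the infimum is attained. If $\cL_k(V)=0$, the minimizer vanishes a.e.\ by induction. Then $J^{(k)}_V(0)=0$, so $\lambda^{(k)}(V)=0$ and $V=0$ a.e.

(b) Choose $U_0\in\V_c$ so large that $\int J(U_0)\le\eta/2$, and put $U_1=\min(U,U_0)$. For $y\neq0$ let $U'(y)$ be the average of $U_1(\theta y)$ over $\theta\in[a,1]$, where $a<1$. Then $U'$ extends to an element of $\V_c$, and $U_1(ay)\le U'(y)\le U_1(y)$. Hence $\int J(U')\le a^{-d}(\int J(U)+\eta/2)$, where $d$ is the dimension. Take $a$ close to $1$.

(c) By Lemma~\ref{l:energy}(d), $J^{(k)}_V(u)\le Cr^{-d_{k-1}/H_k}$ whenever $u\ge v(r)$. So (b) applies to $J^{(k)}_V$, and the infimum may be restricted. The potential $U_0$ above gives finiteness by induction.
\end{proof}

Theorem~\ref{t:rule}, apart from (\ref{e:K}), is thus reduced to proving that for $V\in\V_c$
\begin{equation}\label{e:goal}
E_T(V):=-\frac1T\log\E\exp\Big(-T\int_QV(Z^T(t))\d t\Big)\longrightarrow\cL_n(V).
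\end{equation}

\subsection{Smoothing the occupation measures}

The next lemma requires no regularity of the test function. This is essential, since we apply it to a composition of rapidly oscillating layers.

\begin{lem}\label{l:smooth}
Let $X:\R^d\to\R^m$ be a layer and $\delta',\eta,L>0$. There are $\bar\delta,T_0>0$ such that for all $\delta\le\bar\delta$, $T\ge T_0$, all $\delta'$-densities $f$ and all Borel $g:\R^m\to[0,1]$,
\[
\pr{\Big|\int(g-\Pi_\delta g)(X^T(y))f(y)\d y\Big|>\eta}\le e^{-LT}.
\]
\end{lem}

\begin{proof}
Fix $\ell_0$ with $\eta^2\delta'^d/(32\ell_0)>L$. For large $T$ we can choose $b$ so that $\delta'/b$ is an integer and $\ell=Tb^d\in[\ell_0/2,\ell_0]$. Let $m_i$ be the integral of $f$ over the $i$-th block. By (\ref{e:blocks}), this block contributes
\[
\xi_i=m_i\int_Q(g-\Pi_\delta g)\big(\ell^{H/d}(h_i(t)+R_i(t))\big)\d t,\qquad|\xi_i|\le m_i.
\]
For any probability density $\pi$ on $\R^m$, the symmetry of $\Pi_\delta$ gives
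\[
\Big|\int(g-\Pi_\delta g)\pi\Big|\le\|\pi-\Pi_\delta\pi\|_{L_1}\le2^m\sup_{z\in[-\delta,\delta]^m}\|\pi(\cdot+z)-\pi\|_{L_1}.
\]
The right side is bounded and does not change when $\pi$ is translated. For the density of $\ell^{H/d}R(t)$, with $t$ interior, it tends to $0$ as $\delta\to0$, uniformly in $\ell\in[\ell_0/2,\ell_0]$. By dominated convergence in $t$, there is $\bar\delta$ such that $|\E(\xi_i\mid\F_{i-1})|\le m_i\eta/2$ for all $\delta\le\bar\delta$.

Finally, $\sum m_i=1$ and $\sum m_i^2\le\max m_i\le\ell_0/(T\delta'^d)$. Azuma's inequality bounds the probability in question by $2\exp(-T\eta^2\delta'^d/(32\ell_0))$.
\end{proof}

Put $\delta_0=1$ and $f_0=\ind_Q$. Given $\delta_1,\dots,\delta_{n-1}$, define random $\delta_k$-densities $f_k$ on $\R^{d_k}$ by
\begin{equation}\label{e:fk}
\int gf_k=\int(\Pi_{\delta_k}g)(X_k^T(y))f_{k-1}(y)\d y\qquad\text{for all bounded Borel }g.
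\end{equation}
Thus $f_k$ depends only on $X_1,\dots,X_k$.

Let $V\in\V$ be bounded. Put $g_k=V\circ X_n^T\circ\dots\circ X_{k+1}^T$ and $I_k=\int g_kf_k$ for $0\le k<n$. In particular,
\[
I_0=\int_QV(Z^T),\qquad I_{n-1}=\int V(X_n^T)f_{n-1}.
\]
We have $I_{k-1}-I_k=\int(g_k-\Pi_{\delta_k}g_k)(X_k^T)f_{k-1}$, and $X_k$ is independent of $(g_k,f_{k-1})$. So Lemma~\ref{l:smooth} applies conditionally. Given $\eta$ and $L$, we can therefore choose $\delta_1,\dots,\delta_{n-1}$ successively, each as small as we wish, so that
\begin{equation}\label{e:smoothed}
\pr{|I_0-I_{n-1}|>\eta}\le e^{-LT}\qquad\text{for all large }T.
\end{equation}

\subsection{The upper bound for the Laplace transform}

After a layer has been integrated out, the next one feels a potential whose wells lie wherever its own occupation measure is largest. The following lemma shows that this freedom gains nothing at the exponential scale. Given $\delta$, let $S_1,S_2,\dots$ be the consecutive concentric shells of volume $\delta^m$ in $\R^m$, with $S_1$ a ball centered at $0$.

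\begin{lem}\label{l:wells}
Let $X:\R^d\to\R^m$ be a layer and $\delta',\delta,\eta>0$. Let
\[
U=M-\sum_{i=1}^Nw_i\ind_{S_i},\qquad M\ge w_1\ge\dots\ge w_N\ge0.
\]
For a $\delta'$-density $f$, let $\mu_1\ge\mu_2\ge\dots$ be the masses that the image of $f(y)\d y$ under $X^T$ gives to the $\delta$-cells. Then for all $T\ge T_0$, with $T_0$ independent of $f$,
\[
\E\exp\Big(-T\Big(M-\sum_{i=1}^Nw_i\mu_i\Big)\Big)\le\exp\Big(\eta T-T\int\lambda\big(f(y)U\big)\d y\Big).
\]
\end{lem}

\begin{proof}
Fix a large integer $K$, and put $b=\delta'/K$ and $\theta=K^{-d}$. Every block has $f$-mass at most $\theta$.

Take $I\subseteq\{1,\dots,N\}$ and points $\mathbf y=(y_i)_{i\in I}$ in $\R^d$. Let $c(y_i)$ be the $\delta$-cell containing $X^T(y_i)$. For the block with index $j$, define
\[
U_j=M-\max\big\{w_i\ind_{c(y_i)}:\ i\in I,\ y_i\text{ lies in a block with index less than }j\big\},
\]
where $\max\emptyset=0$. Put $\Sigma(I,\mathbf y)=\sum_j\int_{bQ_j}U_j(X^T)f$. The potential $U_j$ is $\F_{j-1}$-measurable, and $|\{U_j<u\}|\le|\{U<u\}|$ for $u<M$. So the proof of (\ref{e:product}) gives
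\begin{equation}\label{e:sigma}
\E\,e^{-T\Sigma(I,\mathbf y)}\le\exp\Big(-T\int\lambda_\ell\big(f(y)U\big)\d y\Big),\qquad\ell=Tb^d.
\end{equation}

Now fix a path. Let $c_1,\dots,c_N$ be distinct cells with masses $\mu_1,\dots,\mu_N$, and let $I=\{i\le N:\mu_i\ge\theta\}$. For $i\in I$, run through the blocks in order, and stop after the first block by which the set $\{y:X^T(y)\in c_i\}$ has accumulated $f$-mass at least $\theta$. Let $A_i$ be the part of this set seen so far. Its $f$-mass lies in $[\theta,2\theta]$.

Suppose $y_i\in A_i$ for all $i\in I$. Then $c(y_i)=c_i$, and the well $w_i\ind_{c_i}$ is present in every block after the stopping block. Hence
\[
\Sigma(I,\mathbf y)\le M-\sum_{i\in I}w_i(\mu_i-2\theta)\le M-\sum_{i=1}^Nw_i\mu_i+2NM\theta.
\]
Integrating over $\prod_{i\in I}A_i$ and then summing over all $I$, we obtain for every path
\[
\exp\Big(-T\Big(M-\sum_{i=1}^Nw_i\mu_i\Big)\Big)\le\theta^{-N}e^{2NM\theta T}\sum_I\int e^{-T\Sigma(I,\mathbf y)}\prod_{i\in I}f(y_i)\d y_i .
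\]
Choose $K$ so that $2NM\theta\le\eta/3$. Take expectations, and apply (\ref{e:sigma}) and Lemma~\ref{l:energy}(e), recalling that $\int f=1$.
\end{proof}

Fix $\delta_1,\dots,\delta_{n-1}$. For bounded $V\in\V$ put $\Phi_k(V)=\int\lambda^{(k)}(f_{k-1}(y)V)\d y$. We claim that
\begin{equation}\label{e:claim}
\limsup_{T\to\infty}\frac1T\log\E\,e^{-T\Phi_k(V)}\le-\cL_k(V),\qquad1\le k\le n.
\end{equation}
For $k=1$ we have $\Phi_1(V)=\cL_1(V)$. Suppose the claim holds for $k$ and all bounded potentials. Put
\[
\varphi(s)=\lambda^{(k+1)}(sV),\qquad J=J_V^{(k+1)},\qquad a=\delta_k^{d_k}.
\]
The function $\varphi$ is concave and nondecreasing, $\varphi(0)=0$, and $M:=\varphi'(0+)\le\sup V$. Also $J(M)=0$.

Let $s_1\ge s_2\ge\dots$ be the values of $f_k$ on its cells, and let $\mu_i=as_i$. Then $\Phi_{k+1}(V)=a\sum\varphi(s_i)$. Fix $\eta>0$. Choose $s_*>0$ such that $\varphi(s)\ge(M-\eta)s$ on $[0,s_*]$, and a finite grid in $[0,M]$ that contains $M$ and has mesh at most $\eta$. At most $N=\lceil1/(as_*)\rceil$ of the $s_i$ exceed $s_*$. For these, let $u_i$ be $\varphi'(s_i+)$ rounded up to the grid. For all other $i$, let $u_i=M$.

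The sequence $(u_i)$ is nondecreasing. Since $\varphi(s)=s\varphi'(s+)+J(\varphi'(s+))$ and $J$ is nonincreasing, we have
\[
\varphi(s_i)\ge s_i(u_i-\eta)+J(u_i)\qquad\text{for all }i.
\]
Let $U\in\V$ be equal to $u_i$ on the shell $S_i$ of volume $a$, and put $w_i=M-u_i$. Summing over $i$ gives
\[
\Phi_{k+1}(V)\ge M-\sum_{i=1}^Nw_i\mu_i+\int J(U)-\eta .
\]
The random potential $U$ takes values in a finite set $\mathcal U$ that does not depend on $T$. We sum over $\mathcal U$ and apply Lemma~\ref{l:wells} to $X_k$, conditionally on $f_{k-1}$. For large $T$ this gives
\[
\E\,e^{-T\Phi_{k+1}(V)}\le e^{2\eta T}\sum_{U\in\mathcal U}e^{-T\int J(U)}\,\E\,e^{-T\Phi_k(U)}.
\]
The induction hypothesis and (\ref{e:L}) yield (\ref{e:claim}) for $k+1$, because $\eta$ is arbitrary.

Now let $V\in\V$ be bounded, and choose the $\delta_k$ as in (\ref{e:smoothed}). Apply (\ref{e:product}) to $X_n$ with $b=\delta_{n-1}$, and then Lemma~\ref{l:energy}(e). For large $T$,
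\[
\E\,e^{-TI_0}\le e^{-LT}+e^{\eta T}\,\E\,e^{-TI_{n-1}}\le e^{-LT}+e^{2\eta T}\,\E\,e^{-T\Phi_n(V)}.
\]
Since $\eta$ and $L$ are arbitrary, (\ref{e:claim}) gives $\liminf E_T(V)\ge\cL_n(V)$. This extends to unbounded $V$, because $\cL_n(\min(V,M))\to\cL_n(V)$ as $M\to\infty$ by Lemma~\ref{l:var}(a).

\subsection{The lower bound for the Laplace transform}

Let $V\in\V_c$ and $\eta>0$. We make three choices, in the following order.

\emph{Potentials.} By Lemma~\ref{l:var}(c) there are $U_n=V,U_{n-1},\dots,U_1\in\V_c$ with
\begin{equation}\label{e:chain}
\lambda^{(1)}(U_1)+\sum_{k=2}^n\int J^{(k)}_{U_k}(U_{k-1})\le\cL_n(V)+\eta.
\end{equation}

\emph{Radii.} Put $D_0=0$ and $B_k=[-D_k-1,D_k+1]^{d_k}$. By Lemma~\ref{l:structure}(b) and scaling, we can choose $D_1,\dots,D_n$ successively so that the events
\[
\Omega_k=\Big\{\sup_{B_{k-1}}|X_k^T|\le D_k\Big\}
\]
have probability at least $e^{-\eta T}$ for large $T$. Let $\bar U_k$ be $U_k$ truncated at the value it takes on the sphere of radius $D_k$.

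\emph{Meshes.} Choose $\delta_k\le1$ so that (\ref{e:smoothed}) holds for the bounded potential $\bar U_n$ with $L=\cL_n(V)+4n\eta+1$. We also require $\Pi_{\delta_k}U_k\le U_k+\eta$ on the ball of radius $D_k$.

On $\Omega_1\cap\dots\cap\Omega_k$, the density $f_k$ is supported in $B_k$ (for $k<n$). Define
\[
F_k=\exp\Big(-T\int U_k(X_k^T)f_{k-1}\Big)\ind_{\Omega_1\cap\dots\cap\Omega_k}.
\]
Here $U_k$ may be replaced by $\bar U_k$. Condition on $X_1,\dots,X_{k-1}$. On $\Omega_1\cap\dots\cap\Omega_{k-1}$, Lemma~\ref{l:structure}(c) bounds the conditional expectation of $F_k$ from below by
\[
\pr{\Omega_k}\prod_B\E\exp\Big(-Ts_B\int_B\bar U_k(X_k^T)\Big),
\]
where $B$ runs over the $\delta_{k-1}$-cells in $B_{k-1}$, and $s_B$ is the value of $f_{k-1}$ on $B$, treated as a constant.

There are finitely many such cells. Lemma~\ref{l:energy}(c) holds uniformly in the bounded parameter $s_B$, since both of its sides are Lipschitz in $s_B$, uniformly in $T$. So for large $T$ the last display is at least
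\[
\exp\Big(-2\eta T-T\int\lambda^{(k)}\big(f_{k-1}(y)U_k\big)\d y\Big).
\]
For $k=1$ the integral equals $\lambda^{(1)}(U_1)$. For $k\ge2$, the definition of $J^{(k)}$ and (\ref{e:fk}) bound it by
\[
\int J^{(k)}_{U_k}(U_{k-1})+\int U_{k-1}f_{k-1}
\le\int J^{(k)}_{U_k}(U_{k-1})+\int U_{k-1}(X_{k-1}^T)f_{k-2}+\eta .
\]
Consequently
\[
\E F_k\ge\exp\Big(-3\eta T-T\int J^{(k)}_{U_k}(U_{k-1})\Big)\,\E F_{k-1},
\]
and (\ref{e:chain}) gives $\E F_n\ge\exp(-T(\cL_n(V)+3n\eta))$.

On $\bigcap\Omega_k$ we have $V(Z^T)=\bar U_n(Z^T)$ throughout $Q$. Hence (\ref{e:smoothed}) yields
\[
\E\exp\Big(-T\int_QV(Z^T)\Big)\ge e^{-\eta T}\big(\E F_n-e^{-LT}\big).
\]
By the choice of $L$, $\limsup E_T(V)\le\cL_n(V)+(3n+1)\eta$. This completes the proof of (\ref{e:goal}). In particular $\Lambda_{X_k}=\lambda^{(k)}$ on $\V_c$, and (\ref{e:rule}) follows from (\ref{e:L}) and Lemma~\ref{l:var}(c). \qed

\subsection{Passing to small deviations}

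\begin{proof}[Proof of Theorem~\ref{t:main} and of (\ref{e:K})]
By (\ref{e:goal}) and Lemma~\ref{l:var}, the number $\Lambda=\Lambda_Z(|\cdot|^p)$ is positive and finite, and
\[
-\log\E\exp(-s\|Z\|_p^p)\sim\Lambda\,s^{\tau/(\tau+p)},\qquad s\to\infty.
\]
De Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{bgt} states that, for a random variable $\xi\ge0$ and $a,K>0$, the relation $-\log\pr{\xi\le u}\sim Ku^{-a}$ at zero is equivalent to $-\log\E e^{-s\xi}\sim\inf_{u>0}(su+Ku^{-a})$ at infinity. This gives Theorem~\ref{t:main} together with
\begin{equation}\label{e:legendre}
\Lambda_Z(s|\cdot|^p)=\inf_{u>0}\big(su+K_p(Z)u^{-\tau/p}\big),\qquad s\ge0.
\end{equation}
Solving for $K_p(Z)$ at $s=1$ gives (\ref{e:K}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
We have $\tau(X)/p=\gamma$. So (\ref{e:legendre}) for $X$ and convex duality give $J_{X,|\cdot|^p}(u)=\kappa u^{-\gamma}$. Let
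\[
\Gamma(A)=\inf\Big\{\Lambda_Y(U):\ U\in\V_c,\ \int U^{-\gamma}\le A\Big\}.
\]
By (\ref{e:rule}), $\Lambda_Z(|\cdot|^p)=\inf_A(\Gamma(A)+\kappa A)$. The definition of $\Lambda_Y$ shows that $\Lambda_Y(c^\rho U(c\,\cdot))=c^\rho\Lambda_Y(U)$. Hence $\Gamma(A)=A^{-\rho/(\rho\gamma+d)}\Gamma(1)$, and in particular $0<\Gamma(1)<\infty$. By (\ref{e:G}) and homogeneity,
\[
\Gamma(A)=\inf_{v>0}\big(Gv^{-\rho/d}+(v/A)^{1/\gamma}\big).
\]
The substitution $A=vu^{-\gamma}$ now gives
\[
\Lambda_Z(|\cdot|^p)=\inf_{u,v>0}\big(u+Gv^{-\rho/d}+\kappa vu^{-\gamma}\big)=\inf_{u>0}\big(u+Ku^{-\gamma\rho/(\rho+d)}\big),
\]
where $K=\inf_v(Gv^{-\rho/d}+\kappa v)$ is the right side of (\ref{e:two}). Since $\gamma\rho/(\rho+d)=\tau(Z)/p$, comparison with (\ref{e:legendre}) proves (\ref{e:two}).

Let $Y$ now be Brownian or stable. Formula (\ref{e:kac}) is classical, and we recall the argument. Let $P_t$ be the Feynman--Kac semigroup with potential $U$, and let $e$ be the right side of (\ref{e:kac}). By Lemma~\ref{l:rearr} and truncation, $P_t1$ is maximal at $0$. Symmetry and interpolation then give $e^{-et}=\|P_t\|_{L_2\to L_2}\le P_t1(0)$. Conversely, if $0\le L<\sup U$, then $B=\{U<L\}$ is bounded, and
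\[
P_t1(0)\le e^{-Lt}+L\int_0^te^{-L(t-s)}P_s\ind_B(0)\d s .
\]
Here $P_s\ind_B(0)\le Ce^{-es}$, because $Y(1)$ has a bounded density. As $e\le\sup U$, (\ref{e:kac}) follows.

If $\int U^{-\gamma}\le1$, H\"older's inequality gives $\int U\phi^2\ge\Vol(\phi^2)^{1/\gamma}$. Thus
\[
\Gamma(1)\ge\inf_{\int\phi^2=1}\big(\cE(\phi)+\Vol(\phi^2)^{1/\gamma}\big).
\]
For the reverse inequality we may assume that $\phi$ is symmetric decreasing, since rearrangement does not increase $\cE$ \cite{almgren}. Equality in H\"older's inequality then holds for a multiple $U\in\V$ of $\phi^{2(q-1)}$ with $\int U^{-\gamma}=1$. Lemma~\ref{l:var}(b) provides $U'\in\V_c$ with $U'\le U$ and $\int U'^{-\gamma}\le1+2\eta$. So $\Gamma(1+2\eta)\le\cE(\phi)+\Vol(\phi^2)^{1/\gamma}$, and we let $\eta\to0$.

Finally, dilating $\phi^2$ by a factor $r$ multiplies $\cE(\phi)$ by $r^{-\alpha}$ and $\Vol(\phi^2)$ by $r^d$. This identifies $G$ with the constant in (\ref{e:GN}).
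\end{proof}

\section{Examples}\label{s:examples}

\subsection{Iterated Brownian motion}

Let $Y$ be a real Brownian motion. By the sharp inequality of Sz.-Nagy \cite{nagy}, the infimum in (\ref{e:GN}) is attained at a multiple of $\phi=\cos^{1+\gamma}$ on $[-\pi/2,\pi/2]$, extended by zero. Put $I=\int_{-\pi/2}^{\pi/2}\cos^{2\gamma}=\sqrt\pi\,\Gamma(\gamma+\frac12)/\Gamma(\gamma+1)$, where $\Gamma$ is now Euler's function. Then
\[
\int\phi^{2q}=I,\qquad\int\phi^2=\frac{1+2\gamma}{2+2\gamma}\,I,\qquad\int\phi'^2=\frac{1+\gamma}2\,I.
\]
Theorem~\ref{t:two} therefore takes the following form.

\begin{cor}
Let $Y$ be a real Brownian motion, let $X$ be an independent layer on $\R$ with index $H$, and let $\gamma=1/(pH)$. Then
\[
-\log\pr{\|X\circ Y\|_p\le\eps}\sim3\,G^{1/3}\big(K_p(X)/2\big)^{2/3}\eps^{-2/(3H)},
\]
where
\[
G=\frac{\pi(1+\gamma)^2}{2(1+2\gamma)}\Big(\frac{2+2\gamma}{1+2\gamma}\Big)^{2\gamma}\frac{\Gamma(\gamma+\frac12)^2}{\Gamma(\gamma+1)^2}.
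\]
\end{cor}

If $X$ is a Brownian motion and $p=2$, then $\gamma=1$ and $G=8\pi^2/27$, which is the sharp constant in Nash's inequality in our normalization. Since $K_2(X)=1/8$, we obtain (\ref{e:ibm}).

As a check, note that $G\to\pi^2/2$ as $p\to\infty$. Inserting this value and the supremum norm constant $\pi^2/8$ of $X$ gives $3\pi^2/8$. This is the known supremum norm constant of $X\circ Y$ \cite{HPS,AL}.

\subsection{Longer iterations and stable time}

For $n$ real fractional Brownian motions, Theorem~\ref{t:main} gives $1/\tau=\sum_jH_j\cdots H_n$. For $n$ Brownian motions it gives $\tau=1/(1-2^{-n})$. These are the exponents found in \cite{AL} for the supremum norm. The $L_p$ constants are the same whether or not the two wings of each layer are independent. Indeed, the process $R$ in Lemma~\ref{l:structure} is the same in both cases.

If $X$ is a Brownian motion and $Y$ is real symmetric $\alpha$-stable, then
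\[
-\log\pr{\|X\circ Y\|_p\le\eps}\sim(1+\alpha)\,G^{1/(1+\alpha)}\big(K_p(X)/\alpha\big)^{\alpha/(1+\alpha)}\eps^{-2\alpha/(1+\alpha)},
\]
with $G$ given by (\ref{e:GN}) for $q=2/(2+p)$. This includes $\alpha\le1$, where $Y$ has no local time.

\subsection{Brownian motion in a fractional Brownian landscape}

Let $Y$ be a Brownian motion in $\R^d$ and $X$ a fractional Brownian field on $\R^d$. Put $\gamma=d/(pH)$. Theorem~\ref{t:rule} and scaling give the annealed survival asymptotics
\[
-\log\E\exp\Big(-\int_0^t|X(Y(s))|^p\d s\Big)\sim\Lambda_{X\circ Y}(|\cdot|^p)\;t^{(d+2\gamma)/(d+2\gamma+2)},\qquad t\to\infty.
\]
The exponent agrees with the one found in \cite{BK} for i.i.d.\ potentials, although $|X|^p$ is strongly correlated and not stationary. For $p=d/H$, the constant $G$ is again that of Nash's inequality. It was computed in every dimension by Carlen and Loss \cite{CL}.

\section{Chung's law in $L_p$}\label{s:chung}

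Put $\mathbf H=H_1\cdots H_n$ and $N(t)=t^{-\mathbf H}\|Z(t\,\cdot)\|_p$. This variable has the law of $\|Z\|_p$.

\begin{thm}
For every iterated process $Z$ and every $p\in(0,\infty)$, almost surely
\[
\liminf_{t\to\infty}\,(\log\log t)^{1/\tau}N(t)=K_p(Z)^{1/\tau}.
\]
\end{thm}

\begin{proof}
Let $\eps_a(t)=(aK_p(Z)/\log\log t)^{1/\tau}$. By Theorem~\ref{t:main},
\begin{equation}\label{e:lil}
\pr{N(t)\le\eps_a(t)}=(\log t)^{-1/a+o(1)}.
\end{equation}
For $a<1$ this is summable along any geometric sequence. Since $t^{\mathbf H+d_0/p}N(t)$ is nondecreasing, the Borel--Cantelli lemma gives the lower bound.

For the upper bound we localize the layers. Given an interval $I\subset(0,\infty)$, let $\widetilde X$ be obtained from a layer $X$ as follows. In case (G) we keep only the scales $r\in I$ in (\ref{e:noise}). In case (S) we keep only the increments at times with $|t|\in I$. Let $\widetilde Z$ be the composition of the layers localized to intervals containing $[\theta,1/\theta)$.

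As $\theta\to0$, call a random variable $\xi$ \emph{small} if $\E\min(|\xi|,1)=O(\theta^c)$ for some $c>0$. Call it \emph{tame} if $\E|\xi|^c=O(1)$ for some $c>0$. Sums and positive powers of small variables are small, and so is the product of a small and a tame variable. We show that $\|Z-\widetilde Z\|_p$ is small.

The supremum of $|\widetilde X|$ over a ball centered at $0$ is stochastically dominated by twice that of $|X|$. This follows from Anderson's inequality in case (G), and holds pathwise in case (S). By self-similarity and induction, the suprema over $Q$ of all partial compositions, localized or not, are tame. For fixed $y,y'$, both $X(y)-X(y')$ and $X(y')-\widetilde X(y')$ are distributed as multiples of a standard Gaussian or stable vector. The respective scale factors are at most $2|y-y'|^H$ and $C\theta^c(1+|y'|)^C$. By induction over the layers, $Z(t)-\widetilde Z(t)$ is small, uniformly in $t\in Q$. Hence
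\[
\|Z-\widetilde Z\|_p^p\le\Big(1+\sup_Q|Z|+\sup_Q|\widetilde Z|\Big)^p\int_Q\min(|Z-\widetilde Z|,1)^p
\]
is small as well.

Now fix $a>1$ and $0<\beta<a-1$. Put $t_k=\exp(k^{1+\beta})$ and $r_{j,k}=t_k^{H_1\cdots H_{j-1}}$, with $r_{1,k}=t_k$. Localize $X_j$ to the interval
\[
\big[(r_{j,k-1}r_{j,k})^{1/2},\ (r_{j,k}r_{j,k+1})^{1/2}\big).
\]
Call the resulting composition $Z_k$, and put $N_k=t_k^{-\mathbf H}\|Z_k(t_k\,\cdot)\|_p$. For each $j$ these intervals are disjoint, so the $N_k$ are independent. After scaling, the previous paragraph applies with $\theta=\exp(-ck^\beta)$. Thus, with a smaller $c$,
\[
\pr{t_k^{-\mathbf H}\|(Z-Z_k)(t_k\,\cdot)\|_p>e^{-ck^\beta}}\le Ce^{-ck^\beta}.
\]
These probabilities are summable, and $e^{-ck^\beta}=o(\eps_a(t_k))$. Moreover, $\|\cdot\|_p^{\min(p,1)}$ is subadditive. By (\ref{e:lil}), therefore, $\sum_k\pr{N_k\le\eps_{a'}(t_k)}=\infty$ for every $a'>a$. The two Borel--Cantelli lemmas show that, for every $a''>a'$, almost surely $N(t_k)\le\eps_{a''}(t_k)$ infinitely often. It remains to let $a''\downarrow1$.
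\end{proof}

\section{Remarks on extensions}\label{s:remarks}

\paragraph{1) Other layers.} The proofs of Theorems~\ref{t:main} and~\ref{t:rule} use only self-similarity, local boundedness of the paths and Lemma~\ref{l:structure}. Any process with these properties may serve as a layer. Symmetry enters through Lemmas~\ref{l:structure}(c) and~\ref{l:rearr}, so skewed stable processes and non-radial potentials are not covered.

\paragraph{2) The conditioned process.} For two Brownian motions, we expect that on the event $\|X\circ Y\|_p\le\eps$ the rescaled local time of $Y$ is close to a random translate of a multiple of $\cos^{2+4/p}$. We have not proved this, since rearrangement discards the necessary information on the shape.

\paragraph{3) Infinitely many layers.} For $n$ Brownian motions, $\tau\to1$ as $n\to\infty$, and the supremum norm constants of \cite{AL} tend to $\pi^2$. It would be interesting to know whether the $L_p$ constants converge, and whether the limit is described by a fixed point of (\ref{e:rule}).

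\end{document}
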